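\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\title[Wave equations with singular potential]{A short proof of global solvability for nonlinear wave equations with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strauss exponent, inverse-square potential, Morawetz estimate}
\subjclass[2020]{35L71, 35B33, 35L81}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Georgiev and Kubo on small global solutions of the 3d semilinear wave equation with a repulsive singular potential, for $1+\sqrt2<p<3$. It rests on the Morawetz estimate and on elementary inequalities on shells of unit width. The original statement also includes a uniform bound for the $L^2$ norm of the solution. We prove that bound for $p>5/2$ and show by an example that it fails for $p\le 5/2$.
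\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with small solutions of the Cauchy problem
\begin{equation}\label{pn}
\begin{aligned}
&(\partial_t^2-\Delta+V(|x|))u=F(u):=b|u|^{p-1}u\quad\text{in }[0,T)\times\R^3,\\
&u(0)=f,\quad \partial_tu(0)=g,
\end{aligned}
\end{equation}
where $b\in\R$ and $u$ is real valued. Our only hypothesis on the potential is
\begin{equation}\label{V}
V\in C^1((0,\infty)),\qquad V\ge0,\qquad rV'(r)+2V(r)\le0 .
\end{equation}
Thus $V=\chi(r)/r^2$ with $\chi\ge0$ non-increasing. This contains the class studied by Georgiev and Kubo \cite{GK}, where in addition $\chi$ is bounded and $\inf\chi>3/4$.

As in \cite{GK}, $A$ is the Friedrichs extension of $-\Delta+V$ from $C_0^\infty(\R^3\setminus0)$. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and give $\cH=\cD(A^{1/2})$ the norm $\|h\|_\cH=(\|h\|^2+\|A^{1/2}h\|^2)^{1/2}$. By construction $A$ commutes with rotations, $\cH\subset H^1(\R^3)$, and
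\begin{equation}\label{form}
\|A^{1/2}h\|^2=\|\nabla h\|^2+\|V^{1/2}h\|^2\ge\|\nabla h\|^2 .
\end{equation}
In particular $A$ is injective. A strong solution of \eqref{pn} is a solution in $C^2([0,T);L^2)\cap C([0,T);\cD(A))$. With $S(t)=A^{-1/2}\sin(t\sqrt A)$, the linear problem with data $(w_0,w_1)$ and source $G$ is solved by
\begin{equation}\label{IE}
w(t)=\cos(t\sqrt A)w_0+S(t)w_1+\int_0^tS(t-\tau)G(\tau)\,d\tau .
\end{equation}
Every strong solution has this form with $G=F(u)$.

For $V\equiv0$, global existence for $p>1+\sqrt2$ goes back to John \cite{John}. The exponent is sharp for the nonlinearity $|u|^p$ \cite{John,Sch}; see \cite{GLS} for higher dimensions. Several later proofs avoid the fundamental solution. Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ} and Fang and Wang \cite{FW} interpolate between a local energy estimate and a trace lemma in fractional Sobolev spaces. Lai \cite{Lai} uses a conformal-type multiplier with fractional weights in $t\pm r$. Adamson, Metcalfe and Wang \cite{AMW1,AMW2}, who also allow damping, combine $r^p$-weights and ghost weights with space-time Klainerman--Sobolev inequalities.

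For $V\not\equiv0$, smooth compactly supported potentials are treated in \cite{GHK} and regular short range potentials in \cite{MW}. For the exact inverse-square potential, \cite{BPST} deals with $p\ge3$, and \cite{DFW} reaches $p>1+\sqrt2$ for radial data. Georgiev and Kubo \cite{GK} handle non-radial data by adapting Lai's multiplier and determining $\cD(A)$. We reprove their theorem in the following form, where $B(k)=\{|x|\le k\}$.

\begin{thm}\label{main}
Assume \eqref{V} and $1+\sqrt2<p<3$. Let $(f,g)\in\cD(A)\times\cD(A^{1/2})$ be supported in $B(1)$, and put
\[
\eta=\|Af\|+\|A^{1/2}f\|+\|f\|+\|A^{1/2}g\|+\|g\| .
\]
There is $\eta_0=\eta_0(p,b)>0$ such that, if $\eta<\eta_0$, then \eqref{pn} has a unique strong solution on $[0,\infty)$. For all $t\ge0$ we have $\supp u(t)\subset B(1+t)$,
\begin{equation}\label{bound}
\|Au(t)\|+\|A^{1/2}u(t)\|+\|A^{1/2}\partial_tu(t)\|+\|\partial_tu(t)\|\lesssim\eta,
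\end{equation}
and
\begin{equation}\label{L2}
\|u(t)\|\lesssim
\begin{cases}
\eta,&p>5/2,\\
\eta+\eta^p\log(2+t),&p=5/2,\\
\eta+\eta^p(1+t)^{5/2-p},&p<5/2.
\end{cases}
\end{equation}
\end{thm}

This contains every assertion of \cite[Theorem 1.1]{GK} with one exception. There the bound $\|u(t)\|\lesssim\eta$ is stated also for $p\le5/2$, although the proof ends once global existence is established. We do not prove this bound, because it is false. The potential in the following example satisfies all the hypotheses of \cite{GK}.

\begin{thm}\label{growth}
Let $V=2/r^2$, $b\ne0$ and $1+\sqrt2<p\le5/2$. There are radial $f_0,g_0\in C_0^\infty(\{0<|x|<1\})$ such that, for every small $\varepsilon>0$, the solution with data $(\varepsilon f_0,\varepsilon g_0)$ satisfies, for all large $t$,
\[
\|u(t)\|\gtrsim
\begin{cases}
\varepsilon^p\sqrt{\log t},&p=5/2,\\
\varepsilon^p\,t^{5/2-p},&p<5/2.
\end{cases}
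\]
\end{thm}

To prove Theorem \ref{main} we cut space into shells of unit width. We show that a unit source on the $k$-th shell produces a wave of size $k^{1/p}$, in an $L^p$ norm averaged over the shells. On the same shell the nonlinearity gains almost $k^{1-p}$. The argument therefore closes when $\sum_k k^{1/p+1-p}<\infty$, which means $p>1+\sqrt2$.

The closest earlier method is that of \cite{HMSSZ,FW}. The idea of combining local energy decay with a trace inequality and its dual is theirs, and Proposition \ref{linear} below is a variant of their weighted Strichartz estimate. Sobolev inequalities on unit shells are standard (see \cite{MW}), and the use of $W^{1,q}(S^2)$ with $q>2$ is taken from \cite{GK}. The simplification comes from measuring the wave in $H^1$ on each shell and splitting only the low frequencies, by spectral projections of $A$. The linear estimate then reduces to a geometric series, and the nonlinear estimate to the Sobolev embedding. We need no fractional Sobolev spaces or interpolation theory, no weights in $t\pm r$ or fluxes through light cones, and no description of $\cD(A)$.

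Section 2 contains the inequalities on shells, and Section 3 shows that rotation fields map compactly supported elements of $\cD(A)$ into $\cH$. Section 4 gives the linear estimate. Theorem \ref{main} is proved in Section 5. Section 6, which is not needed for it, proves Theorem \ref{growth}.

\section{Preliminaries}

We write $x=r\omega$ with $\omega\in S^2$, and set
\[
(R_1,R_2,R_3)=x\times\nabla,\qquad \Sigma_k=\{k-1\le|x|<k\},\quad k=1,2,\dots
\]
The first lemma is the classical trace inequality on spheres, integrated over a shell.

\begin{lemma}\label{trace}
For $h\in H^1(\R^3)$ and $k\ge1$,
\[
\|h\|_{L^2(\Sigma_k)}^2\le\min\{2\|h\|\,\|\nabla h\|,\ k\|\nabla h\|^2\}.
\]
\end{lemma}

\begin{proof}
We may take $h\in C_0^\infty(\R^3)$. Integration along a ray bounds $r^2|h(r\omega)|^2$ by $2\int_r^\infty|h||\partial_\rho h|\rho^2d\rho$. By the Schwarz inequality it is also at most $r\int_r^\infty|\partial_\rho h|^2\rho^2d\rho$. Now integrate over $\omega\in S^2$ and $k-1\le r<k$.
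\end{proof}

The second lemma is all that we need for the nonlinear term.

\begin{lemma}\label{sobolev}
Let $1<p\le3$, $\delta>0$ and $u,R_ju,w\in H^1(\R^3)$. Put $U_k=\|u\|_{H^1(\Sigma_k)}+\sum_j\|R_ju\|_{H^1(\Sigma_k)}$. Then, uniformly in $k$,
\begin{align}
\big\||u|^{p-1}w\big\|_{L^2(\Sigma_k)}&\lesssim k^{1-p+\delta}\,U_k^{p-1}\|w\|_{H^1(\Sigma_k)},\label{prod}\\
\big\||u|^{p}\big\|_{L^2(\Sigma_k)}&\lesssim k^{1-p}\,U_k^{p}.\label{prod0}
\end{align}
\end{lemma}

\begin{proof}
For $k=1$ use $H^1(\Sigma_1)\subset L^{2p}(\Sigma_1)$. Let $k\ge2$, and regard $\phi\in H^1(\Sigma_k)$ as a function on the cylinder $\mathcal C=(k-1,k)\times S^2$ with the product metric. Then
\[
k\|\phi\|_{L^2(\mathcal C)}+k\|\partial_r\phi\|_{L^2(\mathcal C)}+\|\nabla_\omega\phi\|_{L^2(\mathcal C)}\lesssim\|\phi\|_{H^1(\Sigma_k)} .
\]
Apply the fundamental theorem of calculus in $r$ to $|\phi|^2$ and to $|\phi|^4$, using $H^1(\mathcal C)\subset L^6(\mathcal C)$ for the latter. For almost every $r\in(k-1,k)$ this gives
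\begin{equation}\label{spheres}
k\|\phi(r\,\cdot)\|_{L^2(S^2)}+\|\phi(r\,\cdot)\|_{L^4(S^2)}\lesssim\|\phi\|_{H^1(\Sigma_k)} .
\end{equation}
Let $0<\theta<1$ and $1/q=(1-\theta)/2+\theta/4$, so that $q>2$. By \eqref{spheres} for $\phi=u,R_ju$ and H\"older's inequality,
\[
\|u(r\,\cdot)\|_{L^\infty(S^2)}\lesssim\|u(r\,\cdot)\|_{W^{1,q}(S^2)}\lesssim k^{\theta-1}U_k .
\]
Choosing $(p-1)\theta\le\delta$, we get \eqref{prod}. In the same way $\|u(r\,\cdot)\|_{L^{2p}(S^2)}\lesssim\|u(r\,\cdot)\|_{H^1(S^2)}\lesssim k^{-1}U_k$, which gives \eqref{prod0}.
\end{proof}

\section{Rotations and the domain of the Friedrichs extension}

The following application of Nirenberg's method of difference quotients replaces the characterization of $\cD(A)$ in \cite{GK}.

\begin{lemma}\label{rot}
If $h\in\cD(A)$ is supported in $B(k)$, then $R_jh\in\cH$ and
\[
\|R_jh\|\le k\|A^{1/2}h\|,\qquad\|A^{1/2}R_jh\|\le k\|Ah\| .
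\]
\end{lemma}

\begin{proof}
Let $D_s=(e^{sR_j}-1)/s$, where $e^{sR_j}$ is the rotation group generated by $R_j$. The operator $D_s$ commutes with $A$, preserves the support condition, and has adjoint $-D_{-s}$. For $\phi\in\cH$ supported in $B(k)$, \eqref{form} gives $\|D_s\phi\|\le\|R_j\phi\|\le k\|A^{1/2}\phi\|$. Hence
\[
\|A^{1/2}D_sh\|^2=-(Ah,D_{-s}D_sh)\le k\|Ah\|\,\|A^{1/2}D_sh\| .
\]
Since $D_sh\to R_jh$ in $L^2$ as $s\to0$, the claim follows by weak compactness in $\cH$.
\end{proof}

\section{Local energy estimates}

We start from the estimate of Morawetz \cite{Mor}, with the truncated weight $\min(r,N)$ as in \cite{PV}.

\begin{lemma}\label{morawetz}
For $h\in\cH$ and $N>0$,
\[
\int_{\R}\|e^{it\sqrt A}h\|_{H^1(B(N))}^2\,dt\le4N\|h\|_\cH^2 .
\]
\end{lemma}

\begin{proof}
By density we may assume that the spectral support of $h$ is compact in $(0,\infty)$. Then $w=e^{it\sqrt A}h$ is smooth in $t$ with values in $\cD(A)\subset H^2_{\rm loc}(\R^3\setminus0)$, and $v=rw$ solves
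\[
v_{tt}-v_{rr}+(V-r^{-2}\Delta_{S^2})v=0 .
\]
Define functions of $(t,r)$ by
\begin{gather*}
e_1=\int_{S^2}(|v_t|^2+|v_r|^2)\,d\omega,\qquad
e_2=\int_{S^2}(V|v|^2+r^{-2}|\nabla_\omega v|^2)\,d\omega,\\
m=2\re\int_{S^2}v_t\overline{v_r}\,d\omega .
\end{gather*}
Then $|m|\le e_1$. The identity $|v_r|^2=r^2|w_r|^2+\partial_r(r|w|^2)$, whose integrated form extends to $H^1$ by density, gives
\begin{gather*}
\int_{B(N)}(|w_t|^2+|\nabla w|^2)\,dx\le\int_0^N(e_1+e_2)\,dr,\\
\int_0^\infty(e_1+e_2)\,dr=\|w_t\|^2+\|A^{1/2}w\|^2=2\|A^{1/2}h\|^2 .
\end{gather*}
By the equation and \eqref{V},
\[
\partial_tm-\partial_r(e_1-e_2)=\int_{S^2}(V'|v|^2-2r^{-3}|\nabla_\omega v|^2)\,d\omega\le-\frac{2e_2}{r}.
\]
Multiplying by $a(r)=\min(r,N)$, we obtain
\[
\mathbf 1_{r<N}\,(e_1+e_2)\le\partial_r\big(a(e_1-e_2)\big)-\partial_t(am).
\]
Integrate over $[-T,T]\times(0,\infty)$. As $e_1+e_2$ is integrable there, the boundary terms in $r$ tend to zero along suitable sequences $r\to0$ and $r\to\infty$. Letting $T\to\infty$, we get
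\[
\int_\R\int_{B(N)}(|w_t|^2+|\nabla w|^2)\,dx\,dt\le4N\|A^{1/2}h\|^2 .
\]
The bound for $w_t$, with $A^{-1/2}h$ in place of $h$, shows that the integral of $|w|^2$ is at most $4N\|h\|^2$.
\end{proof}

We measure solutions and sources by
\begin{gather*}
\|w\|_{X_T}=\sup_{N\in\mathbb N}\Big(\frac1N\sum_{k=1}^N\int_0^T\|w(t)\|_{H^1(\Sigma_k)}^p\,dt\Big)^{1/p},\\
\|G\|_{Y_s}=\sum_{k\ge1}k^{s}\|G\|_{L^2(\Sigma_k)} .
\end{gather*}

\begin{prop}\label{linear}
Let $p>2$, and let $w$ be given by \eqref{IE} with $(w_0,w_1)\in\cH\times L^2$ and $G\in C([0,T];L^2)$. Then for $0\le t\le T$, with a constant depending only on $p$,
\begin{equation}\label{lin}
\begin{aligned}
&\|w\|_{X_T}+\|A^{1/2}w(t)\|+\|\partial_tw(t)\|\\
&\qquad\lesssim\|w_0\|_\cH+\|w_1\|_{Y_{1/p}}+\int_0^T\|G(\tau)\|_{Y_{1/p}}\,d\tau .
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{lin0}
\|w(t)\|\le\|w_0\|+\|w_1\|_{Y_{1/2}}+\int_0^t\|G(\tau)\|_{Y_{1/2}}\,d\tau .
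\end{equation}
\end{prop}

\begin{proof}
Let $P_1=\mathbf 1_{(1/2,\infty)}(\sqrt A)$, and $P_\lambda=\mathbf 1_{(\lambda/2,\lambda]}(\sqrt A)$ for $\lambda=\frac12,\frac14,\dots$. These projections sum to the identity. If $h=P_\lambda h\in\cH$, then
\begin{equation}\label{bern}
\begin{aligned}
\|h\|_{L^2(\Sigma_k)}&\lesssim\lambda^{1/2}\min(1,k\lambda)^{1/2}\|h\|,\\
\|h\|_{H^1(\Sigma_k)}&\lesssim\lambda^{1/2}\|h\|_\cH .
\end{aligned}
\end{equation}
This is trivial for $\lambda=1$. For $\lambda<1$ it follows from Lemma \ref{trace}, since $\|\nabla h\|\le\lambda\|h\|$ by \eqref{form}.

In the $p$-th power defining the norm of $X_\infty$, we estimate $p-2$ factors by the second line of \eqref{bern} and the other two by Lemma \ref{morawetz}. The result is
\begin{equation}\label{piece}
\|e^{\pm it\sqrt A}h\|_{X_\infty}\lesssim\lambda^{1/2-1/p}\|h\|_\cH\qquad(h=P_\lambda h).
\end{equation}
Summing in $\lambda$ gives $\|\cos(t\sqrt A)w_0\|_{X_\infty}\lesssim\|w_0\|_\cH$.

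Next let $\phi\in L^2$ vanish outside $\Sigma_k$. The dual of the first line of \eqref{bern} yields
\[
\|A^{-1/2}P_\lambda\phi\|_\cH\lesssim\lambda^{-1}\|P_\lambda\phi\|\lesssim\lambda^{-1/2}\min(1,k\lambda)^{1/2}\|\phi\| .
\]
Therefore, by \eqref{piece} and because $0<1/p<1/2$,
\[
\|S(t)\phi\|_{X_\infty}\lesssim\sum_\lambda\lambda^{-1/p}\min(1,k\lambda)^{1/2}\|\phi\|\lesssim k^{1/p}\|\phi\| .
\]
Summing over the shells, we get $\|S(t)\phi\|_{X_\infty}\lesssim\|\phi\|_{Y_{1/p}}$ for every $\phi\in L^2$. (Each of these decompositions of the wave converges in $\cH$ for fixed $t$.) Minkowski's inequality in \eqref{IE} now gives the bound for $\|w\|_{X_T}$. The rest of \eqref{lin} is the energy inequality, since $\|\phi\|\le\|\phi\|_{Y_{1/p}}$.

Finally, for $h\in L^2$, Lemma \ref{trace} and \eqref{form} give
\[
|(\phi,S(t)h)|\le\|\phi\|_{Y_{1/2}}\|\nabla S(t)h\|\le\|\phi\|_{Y_{1/2}}\|h\| .
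\]
Thus $\|S(t)\phi\|\le\|\phi\|_{Y_{1/2}}$, and \eqref{lin0} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

For local existence we quote the classical theorem of Segal \cite{Seg}; see \cite[Chapter 6, Theorems 1.4 and 1.5]{Pazy}.

\begin{thm}\label{local}
Let $\mathcal L$ generate a $C_0$-semigroup on a Banach space $E$, and let $\Phi:E\to E$ be of class $C^1$ and Lipschitz on bounded sets. For $U(0)\in\cD(\mathcal L)$, the equation $U'=\mathcal LU+\Phi(U)$ has a unique maximal mild solution $U\in C([0,T_*);E)$. It belongs to $C^1([0,T_*);E)\cap C([0,T_*);\cD(\mathcal L))$, and it is unbounded in $E$ if $T_*<\infty$.
\end{thm}

Since $\cH\subset H^1\subset L^{2p}$, the map $F:\cH\to L^2$ is $C^1$ and Lipschitz on bounded sets. Taking $E=\cH\times L^2$ and $\cD(\mathcal L)=\cD(A)\times\cH$, we obtain a unique maximal strong solution $u$, and $u\in C^1([0,T_*);\cH)$.

As $V$ is bounded for $r\ge1/2$, elliptic regularity shows that $u$ is continuous in $t$ with values in $H^2(\{|x|>1\})$. So in $|x|>1$ it solves a linear wave equation whose potential $V-b|u|^{p-1}$ is bounded on compact time intervals. Finite speed of propagation gives $\supp u(t)\subset B(1+t)$.

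Assume $\eta\le1$, and let $Z$ range over $\{1,\partial_t,R_1,R_2,R_3\}$. We have $Zu\in C([0,T_*);\cH)$; for $Z=R_j$ this is Lemma \ref{rot}. By the chain rule,
\[
|ZF(u)|\lesssim|u|^{p-1}|Zu|,\qquad ZF(u)\in C([0,T_*);L^2).
\]
Differentiate the integral equation in $t$ or along the rotations. We find that $w=Zu$ satisfies \eqref{IE} with $G=ZF(u)$ and with data
\[
(f,g),\qquad(g,F(f)-Af),\qquad(R_jf,R_jg)
\]
for $Z=1,\partial_t,R_j$, respectively. These data are supported in $B(1)$. By Lemma \ref{rot} they are $O(\eta)$ in $\cH\times L^2$.

For $T<T_*$ put
\[
M(T)=\sum_Z\|Zu\|_{X_T},\qquad c_k=\sum_Z\int_0^T\|Zu(t)\|_{H^1(\Sigma_k)}^p\,dt .
\]
Since $\sum_k\|w\|_{H^1(\Sigma_k)}^p\le\|w\|_\cH^p$, the function $M$ is finite and continuous, with $M(0)=0$. By definition,
\begin{equation}\label{ck}
\sum_{k\le N}c_k\le N\,M(T)^p\qquad(N\ge1).
\end{equation}

\begin{lemma}\label{nonlinear}
If $1+\sqrt2<p<3$, then
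\[
\sum_Z\int_0^T\|ZF(u)\|_{Y_{1/p}}\,dt\lesssim M(T)^p .
\]
\end{lemma}

\begin{proof}
Since $p^2-2p-1>0$, we can fix $\delta>0$ with $\gamma:=p-1-1/p-\delta>1$. By \eqref{prod} the left side is $\lesssim\sum_kk^{-\gamma}c_k$. Split this sum into dyadic blocks and use \eqref{ck}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By \eqref{lin} and Lemma \ref{nonlinear}, for $t\le T<T_*$,
\[
M(T)+\sum_Z\big(\|A^{1/2}Zu(t)\|+\|\partial_tZu(t)\|\big)\le C\eta+CM(T)^p,
\]
where $C=C(p,b)$. If $\eta$ is small, the continuity of $M$ shows that the left side is at most $2C\eta$ for every $T<T_*$. In particular $\|u(t)\|_\cH+\|\partial_tu(t)\|\lesssim(1+t)\eta$, so $T_*=\infty$.

The cases $Z=1,\partial_t$ bound the last three terms in \eqref{bound}, as well as $\|\partial_t^2u\|$. For the first term, the equation and Lemma \ref{nonlinear} give
\[
\|Au(t)\|\le\|\partial_t^2u(t)\|+\|F(f)\|+\int_0^t\|\partial_\tau F(u)\|\,d\tau\lesssim\eta .
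\]
Lastly, \eqref{lin0}, \eqref{prod0} and the support property imply
\[
\|u(t)\|\lesssim\eta+\sum_{k\le t+2}k^{3/2-p}c_k .
\]
Summing over dyadic blocks with \eqref{ck}, we obtain \eqref{L2}.
\end{proof}

\section{Proof of Theorem \ref{growth}}

The growth comes from the low frequencies that the nonlinearity generates along the light cone. Choose a real $\varphi\in C_0^\infty((0,1))$ with
\[
\mu:=\int_0^1F(\varphi'(r))\,dr\ne0 .
\]
For instance, let $\varphi'$ consist of two disjoint bumps with opposite signs, equal areas and different $L^p$ norms. For $t\ge0$ the function
\[
v_0(t,r)=\varphi'(r-t)-\varphi(r-t)/r
\]
is bounded, is supported in $t<r<t+1$, and solves $(\partial_t^2-\partial_r^2+2/r^2)v_0=0$. So $u_0=v_0/r$ solves the linear equation, and $\|u_0(t)\|\lesssim1$. Let $(f_0,g_0)$ be its data.

The solution $u$ with data $(\varepsilon f_0,\varepsilon g_0)$ is radial, by uniqueness. Write $u=\varepsilon u_0+u_1$, $v=ru$ and $v_1=ru_1$. It suffices to prove the lower bound for $\|u_1(t)\|$.

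By \eqref{lin} and Lemma \ref{nonlinear}, $\|u_1\|_{X_\infty}\lesssim\varepsilon^p$. For radial $w$ we have $\int_{k-1}^k|rw|^pdr\lesssim\|w\|_{H^1(\Sigma_k)}^p$, by \eqref{spheres} if $k\ge2$ and by the Sobolev embedding if $k=1$. Hence, for $N\ge1$, the norms of $v_1$ and $v_0$ in $L^p((0,\infty)\times(0,N))$ are $O(\varepsilon^pN^{1/p})$ and $O(N^{1/p})$, respectively. H\"older's inequality gives
\begin{equation}\label{err}
\int_0^\infty\!\!\int_0^N|F(v)-\varepsilon^pF(v_0)|\,dr\,dt\lesssim\varepsilon^{2p-1}N .
\end{equation}

Let $\psi(y)=y^{-1}\sin y-\cos y=(\pi y/2)^{1/2}J_{3/2}(y)$. Then
\[
-\psi''+2y^{-2}\psi=\psi,\qquad|\psi|\lesssim\min(y,1)^2,\qquad|\psi'|\lesssim\min(y,1).
\]
Put $\widehat v_1(t,\xi)=\int_0^\infty\psi(r\xi)v_1(t,r)\,dr$. Plancherel's theorem for the Hankel transform states that
\[
\int_0^\infty|\widehat v_1|^2\,d\xi=\frac\pi2\int_0^\infty|v_1|^2\,dr=\frac18\|u_1\|^2 .
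\]
The function $\psi(r\xi)/r$, cut off smoothly outside a large ball, belongs to $\cD(A)$. Testing the equation of $u_1$ against it and solving the resulting ordinary differential equation, we get
\begin{equation}\label{hankel}
\xi\,\widehat v_1(t,\xi)=\int_0^t\sin((t-\tau)\xi)\int_0^\infty K(r)F(v(\tau,r))\,dr\,d\tau,
\end{equation}
where $K(r)=r^{1-p}\psi(r\xi)$.

Let $0<\xi\le1$. We make two replacements in \eqref{hankel}. First, $|K(r)|\lesssim\min(\xi,1/r)^{p-1}$. So \eqref{err} with $N=2^n/\xi$, $n\ge0$, shows that replacing $F(v)$ by $\varepsilon^pF(v_0)$ costs $O(\varepsilon^{2p-1}\xi^{p-2})$. Second, $F(v_0(\tau,r))=F(\varphi'(r-\tau))+O(1/r)$, so that
\[
\Big|\int_0^\infty K(r)F(v_0(\tau,r))\,dr-\mu K(\tau)\Big|\lesssim\int_\tau^{\tau+1}\Big(|K'|+\frac{|K|}r\Big)dr .
\]
The integral of the right side over $\tau>0$ is at most $\int_0^\infty(|K'|+|K|/r)\,dr$. By scaling this equals $C\xi^{p-1}$, and $C<\infty$ because $2<p<3$.

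In the remaining term substitute $y=\tau\xi$ and extend the integral from $(0,t\xi)$ to $(0,\infty)$. We arrive at
\begin{equation}\label{asym}
\widehat v_1(t,\xi)=\mu\varepsilon^p\xi^{p-3}\Big(\im(\beta e^{it\xi})+O\big((t\xi)^{2-p}+\xi+\varepsilon^{p-1}\big)\Big),
\end{equation}
where $\beta=\int_0^\infty e^{-iy}y^{1-p}\psi(y)\,dy$. This constant is not zero. Indeed, with $\sigma=y^{-1}\sin y$ we have $\psi=-y\sigma'$, and hence
\[
-\im\beta=-\int_0^\infty y^{3-p}\sigma\sigma'\,dy=\frac{3-p}2\int_0^\infty y^{2-p}\sigma^2\,dy>0 .
\]

The set $I=\{y:|\im(\beta e^{iy})|\ge|\beta|/2\}$ is periodic and has positive measure. Fix $L$ large and let $\varepsilon$ be small. By \eqref{asym}, $|\widehat v_1(t,\xi)|\gtrsim\varepsilon^p\xi^{p-3}$ whenever $t\xi\in I\cap[L,t/L]$. Therefore
\[
\|u_1(t)\|^2\gtrsim\varepsilon^{2p}\,t^{5-2p}\int_{I\cap[L,\,t/L]}y^{2p-6}\,dy .
\]
For large $t$ the integral is $\gtrsim1$ if $p<5/2$, and $\gtrsim\log t$ if $p=5/2$. This proves Theorem \ref{growth}. \qed

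\end{document}
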